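# Constraints of the DΔmKP hierarchy and the sharp rate of its continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Zhao [arXiv:2304.14691] reduced the differential-difference modified Kadomtsev-Petviashvili (DΔmKP) hierarchy to a semi-discrete Chen-Lee-Liu hierarchy by a squared eigenfunction constraint. They also matched the DΔmKP and mKP hierarchies in a formal continuum limit. We strengthen both results. First, we classify all on-site eigenfunction constraints that give local reductions, for any number of eigenfunctions. We also give a Miura map from the whole Chen-Lee-Liu lattice hierarchy to the relativistic Toda hierarchy, which answers a question of those authors. Second, we prove that the continuum limit holds for solutions with real $\bar\partial$-data of arbitrary size, uniformly in space and time. For nonzero smooth data with compact support off the real axis, the error for the flows $t_3,\dots,t_M$ is exactly of order $h^{2/\lceil M/2\rceil}$, where $h$ is the lattice spacing.

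**Keywords:** DΔmKP hierarchy, eigenfunction constraint, relativistic Toda, $\bar\partial$-problem, continuum limit

## 1 Introduction

The modified Kadomtsev-Petviashvili (mKP) hierarchy consists of the Lax equations
$$L_y=[A_2,L],\quad L_{t_m}=[A_m,L],\qquad L=\partial_x+v+v_1\partial_x^{-1}+\cdots,\quad A_m=(L^m)_{\ge1}. \tag{1.1}$$
Its differential-difference version, the DΔmKP hierarchy, reads
$$\mathcal L_{t_m}=[\mathcal A_m,\mathcal L],\qquad \mathcal L=V\Delta+V_0+V_1\Delta^{-1}+\cdots,\quad \mathcal A_m=(\mathcal L^m)_{\ge1}, \tag{1.2}$$
where $V=h^{-1}+v^h$. The independent variables are $n\in\mathbb Z$, $\xi=t_1$ and $t_2,t_3,\dots$.

Two squared eigenfunction constraints of (1.2) have been studied. Let $a$ be an eigenfunction and $b$ a potential of an adjoint eigenfunction. Chen, Zhang and Zhang [2] showed that $V=ab$ leads to the relativistic Toda hierarchy. The main result of Liu, Zhang and Zhao [1] is that $V=h^{-1}+ab$ leads to a semi-discrete Chen-Lee-Liu (CLL) hierarchy. They asked how the two reductions are linked. More recently, Liu and Zhang [3] obtained a semi-discrete Burgers hierarchy from a linear constraint.

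Following [4], the paper [1] also showed that (1.2) turns into (1.1) under
$$x=\xi+nh,\qquad y=-\tfrac12nh^2,\qquad h\to0. \tag{1.3}$$
That result compares the leading terms of the equations, with formal remainder $O(h)$. It does not compare their solutions.

In this paper we prove the following.

- An on-site constraint $V=U_n(a_n,b_n)$, with vectors $a$ and $b$, gives a local reduction if and only if $U_n$ is an arbitrary sequence $c_n$ plus linear and bilinear terms with constant coefficients (Theorem 4.1).
- An explicit Miura map sends the semi-discrete CLL hierarchy to the relativistic Toda hierarchy (Theorem 4.2).
- Let $v^h$ and $v$ be the global solutions of (1.2) and (1.1) with the same real $\bar\partial$-datum, of any size. Then $|v^h-v|\le Ch(1+|y|)$, with $C$ independent of all the times (Theorem 5.1).
- For the flows $t_3,\dots,t_M$ the convergence is uniform in all variables. For nonzero smooth data with compact support off the real axis,
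$$C^{-1}h^{2/\lceil M/2\rceil}\le\sup_{n,\xi,t_3,\dots,t_M}|v^h-v|\le C\,h^{2/\lceil M/2\rceil}$$
for small $h$ (Theorem 5.2). The formal order $h$ is therefore the true global order only for $M=3,4$.

The operator identities used for the constraints are lattice versions of those familiar from the constrained KP hierarchy [5], see also [6]. Multicomponent lattices of derivative Schrödinger type appear in [7], and Miura maps for individual relativistic Toda flows in [8,9].

Our solutions come from the $\bar\partial$-method [10,11,12]. Its solvability for large real data rests on generalized analytic functions [13,14]. The method has been applied to lattice KP equations in [15,16], and the dependence on $n$ is a Miwa shift [17]. Integration by parts and $L^4$ estimates for oscillatory $\bar\partial$-problems are used in [18,19], and large-time asymptotics for the KP-II equation are studied in [20]. In 1+1 dimensions, continuum limits have been proved for rough data on bounded time intervals [21,22]. We know of no earlier estimate for (1.3) that is uniform in time.

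Section 2 fixes the notation, and Section 3 constructs the mKP solutions. Section 4 treats the constraints and the solutions of the DΔmKP hierarchy. The error estimates are proved in Section 5, and Section 6 concludes. Two appendices contain the calculations with oscillatory integrals.

## 2 Preliminary

We write $Ef_n=f_{n+1}$, $\Delta=E-1$ and $\nabla=1-E^{-1}=-\Delta^*$, where $*$ denotes the formal adjoint. The subscripts $\ge1$ and $\le0$ select powers of $\Delta$ or of $\partial_x$. Our $\xi$, $v^h$ and $V_j$ are the $\bar x$, $\tilde v$ and $h^j\bar v_j$ of [1]. Here a bar always means complex conjugation. The first two coefficients of (1.2) with $m=1$ give
$$V_\xi=V\,(\Delta V_0),\qquad \Delta\big(V_1\,(E^{-1}V)\big)=(V_0-V)_\xi . \tag{2.1}$$

For $k\in\mathbb C$ let $\partial=\partial_k$ and $\bar\partial=\partial_{\bar k}$. Integrals without limits are taken over $\mathbb C$ with respect to area. Put
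$$\mathcal Cf(k)=\frac1\pi\int\frac{f(\zeta)}{k-\zeta},\qquad \mathcal C^+f(k)=\frac1\pi\int\frac{|f(\zeta)|}{|k-\zeta|},\qquad \|f\|_*=\sup_k\mathcal C^+f(k).$$
The Hölder and Hardy-Littlewood-Sobolev inequalities give
$$\|f\|_*\le C(\|f\|_{L^1}+\|f\|_{L^3}),\qquad \|\mathcal Cf\|_{L^4}\le C\|f\|_{L^{4/3}}. \tag{2.2}$$

A measurable function $f$ is *rapidly decreasing* if $(1+|k|)^jf$ is bounded for every $j$. In that case $\mathcal Cf$ is continuous, belongs to $W^{1,p}_{\rm loc}$ for all $p<\infty$, and satisfies $\bar\partial\,\mathcal Cf=f$. As $k\to\infty$ it has the asymptotic expansion $\pi^{-1}\sum_{j\ge1}k^{-j}\int\zeta^{j-1}f$.

The class $\mathcal F$ of *real data* consists of the rapidly decreasing $F$ with $F(\bar k)=\overline{F(k)}$. We set $\mathcal F_0=\mathcal F\cap C_c^\infty(\mathbb C\setminus\mathbb R)$. A *phase* is a real measurable function $\theta$ with $\theta(\bar k)=-\theta(k)$ almost everywhere. We write $|\theta|_p=\sup_k(1+|k|)^{-p}|\theta(k)|$.

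## 3 Results of the mKP

We recall the $\bar\partial$-construction, with proofs, because we need bounds that do not depend on the phase.

### 3.1 The $\bar\partial$-problem

**Lemma 3.1** (cf. [13]). *Let $Q$ be rapidly decreasing and let $f$ be bounded and continuous. Then $\mu=f+\mathcal C(Q\bar\mu)$ has exactly one bounded continuous solution, and*
$$|\mu-f|\le e^{2\|Q\|_*}\,\mathcal C^+(Qf). \tag{3.1}$$
*If $f=1$, then $\mu=e^s$ with $|s|\le\|Q\|_*$.*

*Proof.* Let $\mu$ be a solution and $w=\mu-f$. Put $s=\mathcal C(Q\bar w/w)$, where the quotient is taken to be $0$ when $w=0$. Then $|s|\le\|Q\|_*$ and $\bar\partial(e^{-s}w)=e^{-s}Q\bar f$. Since $w\to0$ at infinity, Liouville's theorem gives $w=e^s\mathcal C(e^{-s}Q\bar f)$. This proves (3.1) and uniqueness.

The real-linear operator $T_Q\mu=\mathcal C(Q\bar\mu)$ is compact on bounded continuous functions, by the Arzelà-Ascoli theorem. Existence follows from the Fredholm alternative.

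For $f=1$ take $s=\mathcal C(Q\bar\mu/\mu)$. Then $e^{-s}\mu$ is entire and tends to $1$, so it equals $1$. ∎

For $F\in\mathcal F$ and a phase $\theta$, let $\mu$ solve
$$\mu=1+\mathcal C(Q\bar\mu),\qquad Q=Fe^{i\theta}. \tag{3.2}$$
Uniqueness gives $\mu(\bar k)=\overline{\mu(k)}$. On the real axis $\mu$ is therefore real, has no zeros and tends to $1$. Hence $g=\mu(0)>0$, and we define
$$G[\theta]=\ln g,\qquad |G[\theta]|\le\|F\|_* .$$
By $D^jG[\theta](\alpha_1,\dots,\alpha_j)$ we denote the mixed derivative of $G$ along phases $\alpha_1,\dots,\alpha_j$.

**Lemma 3.2.** *The functions $\mu$ and $G$ are smooth along polynomially bounded phases, and*
$$|D^jG[\theta](\alpha_1,\dots,\alpha_j)|\le C_{F,j,p}\,|\alpha_1|_p\cdots|\alpha_j|_p . \tag{3.3}$$
*If $\widetilde G$ corresponds to another datum $\widetilde F\in\mathcal F$, then*
$$|DG[\theta](\alpha)-D\widetilde G[\theta](\alpha)|\le C|\alpha|_1\,\|(1+|k|)(F-\widetilde F)\|_*, \tag{3.4}$$
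*where $C$ depends only on an upper bound for $\|(1+|k|)F\|_*$ and $\|(1+|k|)\widetilde F\|_*$. Neither constant depends on $\theta$.*

*Proof.* The operator $T_Q$ is real-linear in $Q$ and has norm at most $\|Q\|_*$. By (3.1),
$$\|(1-T_Q)^{-1}\|\le1+\|Q\|_*e^{2\|Q\|_*}.$$
Also $g\ge e^{-\|Q\|_*}$. Hence every derivative of the map $Q\mapsto\ln g$ is bounded on $\|\cdot\|_*$-bounded subsets of $\mathcal F$. Now apply the chain rule to $Q=Fe^{i\theta}$ and use $|e^{i\theta}|=1$. ∎

### 3.2 Global solutions

Let
$$P(k)=xk+yk^2+\sum_{m\ge2}t_mk^m,\qquad \theta=-2\,\mathrm{Im}\,P, \tag{3.5}$$
where all variables are real and finitely many $t_m$ are nonzero.

**Proposition 3.1.** *For every $F\in\mathcal F$ there is a real smooth global solution $L$ of (1.1) with $v=\partial_xG[\theta]$. Its coefficients $v,v_1,\dots$ tend to zero as $|x|\to\infty$.*

*Proof.* The function $\psi=\mu e^P$ satisfies $\bar\partial\psi=F\bar\psi$. This equation is real-linear and does not contain $x,y,t_m$. Hence any combination of $\psi$ and its derivatives, with real coefficients independent of $k$, has the form $\tilde\mu e^P$ with $\bar\partial\tilde\mu=Q\overline{\tilde\mu}$. If $\tilde\mu\to0$ as $k\to\infty$, then $\tilde\mu=0$ by Liouville's theorem and Lemma 3.1.

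We have $\mu\sim1+\sum_{j\geq 1}\mu_jk^{-j}$ with real coefficients $\mu_j=\pi^{-1}\int k^{j-1}Q\bar\mu$. This expansion can be differentiated in the parameters. Put
$$W=g^{-1}\Big(1+\sum_{j\ge1}\mu_j\partial_x^{-j}\Big),\qquad L=W\partial_xW^{-1},\qquad \phi=\psi/g\sim We^P .$$
Then $v=g_x/g$, and
$$\phi_{t_m}-A_m\phi\sim\big(W_{t_m}+(L^m)_{\le0}W\big)e^P=\big(\gamma+O(k^{-1})\big)e^P \tag{3.6}$$
with real $\gamma$. By the first paragraph, $\phi_{t_m}-A_m\phi=\gamma\psi$. At $k=0$ we have $\phi\equiv1$ and $\psi=g>0$, so $\gamma=0$. Thus $W_{t_m}=-(L^m)_{\le0}W$, which implies (1.1). The variable $y$ is treated like $t_2$.

As $|x|\to\infty$, the Riemann-Lebesgue lemma gives $\mathcal CQ\to0$ pointwise and $\int k^{j-1}Q\to0$. Apply (3.1) to $\mu-1$, with $f=\mathcal CQ$. Dominated convergence gives $\mu\to1$ pointwise and boundedly. Hence $g\to1$ and $\mu_j\to0$. The same argument, applied inductively to the differentiated equation (3.2), shows that their derivatives tend to zero. ∎

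## 4 The DΔmKP: constraints and solutions

### 4.1 Classification of the constraints

Write $\mathcal A_m=\mathcal D_m\Delta$. Let $a$ and $b$ be column vectors, of any lengths, whose components satisfy
$$a_{t_m}=\mathcal A_m(a),\qquad b_{t_m}=\mathcal D_m^*\nabla(b). \tag{4.1}$$
Then $\nabla b$ is an adjoint eigenfunction, as in [1,2]. For $m=1$ the equations are $a_\xi=V\Delta a$ and $b_\xi=V\nabla b$.

A function is *local* if it is analytic in $a_{n+j},b_{n+j}$ for $j$ in a fixed finite range. It may depend explicitly on $n$. Let the $U_n$ be analytic functions on a common connected domain, none identically zero. We call the constraint $V=U_n(a_n,b_n)$ *admissible* if there are local $V_0,V_1,\dots$ for which (1.2) holds identically by virtue of (4.1).

**Theorem 4.1.** *The constraint $V=U_n(a_n,b_n)$ is admissible if and only if*
$$U_n=c_n+d_1^Ta_n+d_2^Tb_n+a_n^T\Gamma b_n, \tag{4.2}$$
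*where $c_n$ is an arbitrary sequence, and the vectors $d_1,d_2$ and the matrix $\Gamma$ are constant. In this case one can take*
$$\mathcal L=V\Delta+d_1^Ta+\Delta^{-1}(d_2^Tb)\Delta+a^T\Gamma\Delta^{-1}b\,\Delta, \tag{4.3}$$
*and all the flows (4.1) are local and polynomial.*

*Proof. Necessity.* By the first equation in (2.1),
$$\sum_i\frac{\partial U_n}{\partial a^i}\Delta a_n^i+\sum_j\frac{\partial U_n}{\partial b^j}\nabla b^j_n=\Delta V_0 .$$
Sum this over a long interval. Since $V_0$ is local, the sum depends only on the variables near the two ends. Its derivatives with respect to interior variables $a_n^i$ and $b_n^j$ therefore vanish:
$$\begin{aligned}
&\sum_lU_{n,a^ia^l}\Delta a_n^l+\sum_lU_{n,a^ib^l}\nabla b_n^l-U_{n,a^i}+U_{n-1,a^i}=0,\\
&\sum_lU_{n,a^lb^j}\Delta a_n^l+\sum_lU_{n,b^jb^l}\nabla b_n^l+U_{n,b^j}-U_{n+1,b^j}=0 .
\end{aligned} \tag{4.4}$$
The coefficients of $a_{n+1}$ in the first identity and of $b_{n-1}$ in the second give $U_{n,aa}=U_{n,bb}=0$. So $U_n$ has the form (4.2), with coefficients that may still depend on $n$. The first identity now reads
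$$(\Gamma_{n-1}-\Gamma_n)b_{n-1}+d_{1,n-1}-d_{1,n}=0,$$
so $\Gamma$ and $d_1$ are constant. The second identity then shows that $d_2$ is constant.

*Sufficiency.* For given $\mathcal A_m$, both equations (4.1) are linear and are solved by constants. We may therefore replace $a$ by $(a,1)$ and $b$ by $(\Gamma b+d_1,\,d_2^Tb)$. This reduces the claim to the case
$$V=c_n+a^Tb,\qquad \mathcal L=V\Delta+a^T\Delta^{-1}b\,\Delta . \tag{4.5}$$
The coefficients of this operator are local polynomials, and hence so are the flows (4.1).

Fix $m$ and write $\mathcal A=\mathcal A_m$, $t=t_m$. Division by $\Delta$ gives operators $X_i,Y_i$, polynomial in $E$, such that
$$\mathcal A\circ a^i=X_i\Delta+a^i_t,\qquad b^i\Delta\mathcal A=\Delta Y_i\Delta-b^i_t\Delta . \tag{4.6}$$
Indeed, the remainder of $\mathcal A\circ a^i$ on right division is $\mathcal A(a^i)$. The remainder of $b^i\Delta\mathcal D_m$ on left division is $(b^i\Delta\mathcal D_m)^*(1)=-b_t^i$. It follows that
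$$[\mathcal A,\mathcal L]=\mathcal Z+a_t^T\Delta^{-1}b\,\Delta+a^T\Delta^{-1}b_t\Delta,\qquad \mathcal Z=[\mathcal A,V\Delta]+\sum_i(X_ib^i-a^iY_i)\Delta .$$
The operator $\mathcal Z$ is polynomial in $E$ and annihilates constants. Its order is at most one, because $[\mathcal A,\mathcal L]=-[(\mathcal L^m)_{\le0},\mathcal L]$. Thus $\mathcal Z=z\Delta$ for some function $z$.

To find $z$, let $\pi_0$ take the coefficient of $E^0$. On polynomials in $E$ this is a homomorphism into a commutative ring, and $\pi_0(\Delta)=-1$. From (4.6),
$$\pi_0(X_i)=a_t^i-\pi_0(\mathcal A)a^i,\qquad \pi_0(Y_i)=-b_t^i-\pi_0(\mathcal A)b^i .$$
Hence $z=-\pi_0(\mathcal Z)=(a^Tb)_t=V_t$. This proves $\mathcal L_t=[\mathcal A,\mathcal L]$. ∎

The scalar cases $c_n=0$ and $c_n=1/h$ of (4.5) are the constraints of [2] and [1]. The choice $U_n=c+a_n$ gives the semi-discrete Burgers equation $V_\xi=V\Delta V$.

### 4.2 The spectral problem

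**Proposition 4.1.** *In the case (4.5), the system*
$$V\Delta\phi+a^T\Omega=k\phi,\qquad \Delta\Omega=b\,\Delta\phi \tag{4.7}$$
*is preserved by $\phi_{t}=\mathcal A\phi$, $\Omega^i_{t}=Y_i\Delta\phi$. Its matrix form is*
$$V\begin{pmatrix}\phi\\ \Omega\end{pmatrix}_{n+1}=\begin{pmatrix}V+k&-a^T\\ kb&VI-ba^T\end{pmatrix}\begin{pmatrix}\phi\\ \Omega\end{pmatrix}_{n}. \tag{4.8}$$

*Proof.* By (4.6), $(\Delta\Omega-b\Delta\phi)_t=0$. Using also $V_t\Delta=\mathcal Z$, we find
$$(V\Delta\phi+a^T\Omega-k\phi)_t=\mathcal A(V\Delta\phi+a^T\Omega-k\phi)-\sum_iX_i(\Delta\Omega^i-b^i\Delta\phi).$$
Solving (4.7) for the shifted variables gives (4.8). ∎

For scalar $a,b$ and $c_n=1/h$, this is the discrete CLL spectral problem of [1], up to a scalar gauge, $\Omega\to-\Omega$ and $k=-\eta^2$. For vector $a,b$ and $c_n=1/h$, the operator (4.5) has the formal limit $\partial_x+a^T\partial_x^{-1}b\,\partial_x$, which is the vector CLL Lax operator.

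### 4.3 The link with the relativistic Toda hierarchy

Let $a,b$ be scalar and let $c_n=c$ be constant. When $c=0$, all coefficients of (4.5) are rational in the shifts of the first two, $p_n=a_nb_n$ and $q_n=a_nb_{n-1}$. So (1.2) closes on $(p,q)$. The resulting equations form the relativistic Toda hierarchy of [2]. We denote its times by $s_m$. Its first flow is
$$p_{n,s_1}=p_n(q_{n+1}-q_n),\qquad q_{n,s_1}=q_n(q_{n+1}-q_{n-1}-p_n+p_{n-1}).$$

**Theorem 4.2.** *For every constant $c$, the substitution*
$$p_n=a_nb_n+c\frac{a_n}{a_{n-1}},\qquad q_n=a_nb_{n-1}+c\frac{a_n}{a_{n-1}},\qquad \partial_{s_m}=\sum_{j=1}^m\binom mjc^{m-j}\partial_{t_j} \tag{4.9}$$
*maps the hierarchy (4.1), (4.5) to the relativistic Toda hierarchy. For $c=1/h$ it links the reductions of [1] and [2].*

*Proof.* Consider (4.7) at $k=-c$, and put $b'=b\phi-\Omega$. The system becomes
$$\Delta b'=(\Delta b)(E\phi),\qquad V\,(E\phi)=ab',$$
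that is,
$$\phi_{n+1}=\frac{a_nb'_n}{c+a_nb_n},\qquad b'_{n+1}=\frac{c+a_nb_{n+1}}{c+a_nb_n}\,b'_n . \tag{4.10}$$
Adjoin an indeterminate $b_0'$ to the field of rational functions of the $a_n,b_n$. Then (4.10) defines a solution with all $\phi_n\ne0$. By Proposition 4.1, each $\partial_{t_j}$ extends to the larger field with $\phi_{t_j}=\mathcal A_j\phi$.

The operator identity $\Delta^{-1}b\Delta=b-\Delta^{-1}(\Delta b)E$ gives
$$\mathcal L+c=\big(V-a\Delta^{-1}(\Delta b)\big)E .$$
With $a'=a/\phi$ we obtain
$$\mathcal L':=\phi^{-1}(\mathcal L+c)\phi=\big(a'b'-a'\Delta^{-1}(\Delta b')\big)E .$$
This is the operator (4.5) for $(a',b')$ with $c=0$. By (4.10), its first two coefficients $a_n'b_n'$ and $a_n'b_{n-1}'$ are the $p_n$ and $q_n$ of (4.9).

Let $\mathcal B=((\mathcal L+c)^m)_{\ge1}$. Then $\mathcal L_{s_m}=[\mathcal B,\mathcal L]$ and $\phi_{s_m}=\mathcal B(\phi)$. Therefore
$$\mathcal L'_{s_m}=[\mathcal B',\mathcal L'],\qquad \mathcal B'=\phi^{-1}\mathcal B\circ\phi-\phi^{-1}\mathcal B(\phi).$$
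The operator $\mathcal B'$ is polynomial in $\Delta$, annihilates constants, and differs from $(\mathcal L')^m$ by terms of order at most zero. Hence $\mathcal B'=((\mathcal L')^m)_{\ge1}$. ∎

### 4.4 Global solutions

We return to the unconstrained hierarchy. With the principal branch of the logarithm, let
$$P_h(k)=\xi k+n\log(1+hk)+\sum_{m\ge2}t_mk^m,\qquad \theta_h=-2\,\mathrm{Im}\,P_h . \tag{4.11}$$

**Proposition 4.2.** *For every $F\in\mathcal F$ and $h>0$ there is a real smooth global solution $\mathcal L$ of (1.2) with*
$$1+hv^h=\exp\big(\Delta G[\theta_h]\big)>0. \tag{4.12}$$
*The functions $v^h,V_0,V_1,\dots$ tend to zero as $|n|\to\infty$.*

*Proof.* Let $\mu$ solve (3.2) with $Q=Fe^{i\theta_h}$, and put $\psi=\mu e^{P_h}$. On an amplitude $\tilde\mu$ multiplying $e^{P_h}$, the operators $E$ and $\partial_{t_m}$ act as
$$\tilde\mu\mapsto(1+hk)E\tilde\mu,\qquad \tilde\mu\mapsto\tilde\mu_{t_m}+k^m\tilde\mu .$$
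Both maps preserve the equation $\bar\partial\tilde\mu=Q\overline{\tilde\mu}$, because $(1+hk)EQ=(1+h\bar k)Q$ and $Q_{t_m}=(\bar k^m-k^m)Q$.

Since $\Delta e^{P_h}=hk\,e^{P_h}$, we have $\phi=\psi/g\sim We^{P_h}$ with
$$W=g^{-1}\Big(1+\sum_{j\ge1}h^j\mu_j\Delta^{-j}\Big).$$
Put $\mathcal L=h^{-1}W\Delta W^{-1}$. Its leading coefficient is $V=(Eg)/(hg)$, which is (4.12).

Formula (3.6) holds with $\mathcal L,\mathcal A_m,P_h$ in place of $L,A_m,P$. By Lemma 3.1, $\phi_{t_m}-\mathcal A_m\phi=\gamma\psi$, and evaluation at $k=0$ gives $\gamma=0$. Thus $W_{t_m}=-(\mathcal L^m)_{\le0}W$, and (1.2) follows.

Finally, $Q$ depends on $n$ through the factor $e^{-2in\arg(1+hk)}$. The Riemann-Lebesgue lemma applies in polar coordinates centered at $-1/h$. As in Proposition 3.1, it gives $g\to1$ and $\mu_j\to0$ as $|n|\to\infty$. ∎

**Remark 4.1.** The calculus in [1] is set up for rapidly decreasing coefficients. For real solutions with $V>0$ that class is trivial, so the weaker decay above is needed.

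To see this, suppose that $v^h,V_0,V_1$ are Schwartz functions of $(n,\xi)$. Summing (2.1) over $n$, after dividing the first equation by $V$, gives $\sum_n\ln(1+hv^h)=0$ and $\sum_n(V_0-v^h)=0$. Also $V_0=\partial_\xi\sum_{j<n}\ln(1+hv^h_j)$, so $\int\sum_nV_0\,d\xi=0$. Hence
$$\int_{\mathbb R}\sum_n\big(hv^h-\ln(1+hv^h)\big)\,d\xi=0,$$
which forces $v^h=0$.

## 5 Continuum limits of the DΔmKP

In this section $v$ and $v^h$ are the solutions of Propositions 3.1 and 4.2 with the same datum $F$. They are compared at points related by (1.3), with the same $t_m$ for $m\ge2$. We assume $0<h\le1$.

### 5.1 An estimate for all flows

**Theorem 5.1.** *Let $F\in\mathcal F$, and let $\mathfrak D$ be any product, possibly empty, of $\partial_\xi,\partial_{t_2},\partial_{t_3},\dots$. Then*
$$|\mathfrak D(v^h-v)|\le Ch(1+|y|),$$
*where $C$ depends only on $F$ and $\mathfrak D$.*

*Proof.* Introduce the phases
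$$\alpha=-2\,\mathrm{Im}\,k,\qquad \alpha_h=-\frac2h\,\mathrm{Im}\log(1+hk),$$
$$\beta_h=\theta_h-\theta=-2n\,\mathrm{Im}\Big(\log(1+hk)-hk+\frac{h^2k^2}{2}\Big).$$
Use Taylor's formula for $h|k|\le\frac12$, and the bound $|\mathrm{Im}\log(1+hk)|\le\pi$ otherwise. Since $|n|h^2=2|y|$, this gives
$$|\alpha_h|\le C|k|,\qquad|\alpha_h-\alpha|\le Ch|k|^2,\qquad|\beta_h|\le Ch|y||k|^3 . \tag{5.1}$$

Put $w^h=h^{-1}\ln(1+hv^h)$. Since $E\theta_h=\theta_h+h\alpha_h$, we have
$$v=DG[\theta](\alpha),\qquad w^h=\int_0^1DG[\theta_h+sh\alpha_h](\alpha_h)\,ds. \tag{5.2}$$
Consequently
$$\begin{aligned}w^h-v={}&\int_0^1DG[\theta_h+sh\alpha_h](\alpha_h-\alpha)\,ds\\&+\int_0^1\!\!\int_0^1D^2G\big[\theta+r(\beta_h+sh\alpha_h)\big](\alpha,\beta_h+sh\alpha_h)\,dr\,ds .\end{aligned} \tag{5.3}$$
Each derivative in $\mathfrak D$ only adds one more direction $-2\,\mathrm{Im}\,k^m$ to these formulas. By (3.3) and (5.1),
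$$|\mathfrak Dw^h|\le C,\qquad |\mathfrak D(w^h-v)|\le Ch(1+|y|).$$
Finally $v^h=(e^{hw^h}-1)/h$, so $|\mathfrak D(v^h-w^h)|\le Ch$. ∎

With $\mathfrak D=\partial_{t_m}$, this turns the formal relation $\bar K_m=K_m+O(h)$ between the flows in [1] into an estimate along solutions, valid for all times.

### 5.2 Decay

To remove the factor $1+|y|$ we use dispersion. Fix $M\ge3$, and from now on let only $t_3,\dots,t_M$ be nonzero. In the mKP hierarchy $t_2$ merely duplicates $y$; see also Remark 5.1. Put
$$\ell=\lceil M/2\rceil,\qquad \Lambda=1+|x|+|y|+\sum_{m=3}^M|t_m|,\qquad \rho=\Lambda^{-1/\ell}.$$

Let $F\in\mathcal F_0$ have support $K\subset\{|k|<R\}$. Only the values of a phase on $K$ matter. Let $\mathcal H$ be the space of bounded holomorphic functions on $|k|<2R$ with $H(\bar k)=\overline{H(k)}$, with the supremum norm. For $S\in\mathcal H$ write $e_S=e^{\bar S-S}$. Constants may depend on $F$, $R$ and $M$.

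**Lemma 5.1.** *There are $\varepsilon>0$ and $\Lambda_0$ with the following property. If $\Lambda\ge\Lambda_0$ and $S\in\mathcal H$ satisfies $\|S-P\|\le\varepsilon\Lambda$, then there is a function $\Xi$ with $\|\Xi\|_{L^4(K)}\le C\rho^{3/2}$ such that*
$$\Big|\int\sigma e_S\Big|\le C\rho^2,\qquad \|\mathcal C(\sigma e_S)\|_{L^4}\le C\rho^{3/2}, \tag{5.4}$$
$$\Big|\int\sigma e_S\,\bar\nu-\int\Xi\,\sigma e_S\,\overline{\bar\partial\nu}\Big|\le C\rho^{3/2}\|\nu\|_{L^4(K)}. \tag{5.5}$$
*These bounds hold for all $\sigma$ supported in $K$ with $\|\sigma\|_{C^2}\le1$, and all $\nu\in W^{1,4}_{\rm loc}$.*

The proof is given in Appendix A. The next result shows that the derivatives of $G$ are asymptotically linear in $F$, however large $F$ is. The reason is an exact cancellation of the leading quadratic terms.

**Proposition 5.1.** *Let $S\in\mathcal H$ satisfy $\|S-P\|\le\varepsilon\Lambda$, and let $j\in\{1,2\}$. For $r\le j$ let $\alpha_r=-2\,\mathrm{Im}\,H_r$, where $H_r\in\mathcal H$ and $\|H_r\|\le1$. Then*
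$$D^jG[-2\,\mathrm{Im}\,S](\alpha_1,\dots,\alpha_j)=-\frac1\pi\int\frac Fk\prod_{r=1}^j(i\alpha_r)\,e_S+O(\rho^3). \tag{5.6}$$
*In particular, this derivative is $O(\rho^2)$.*

*Proof.* For $\Lambda\le\Lambda_0$ the claim follows from Lemma 3.2, so let $\Lambda\ge\Lambda_0$. Put $J=\{1,\dots,j\}$. For $I\subseteq J$ let
$$\sigma_I=F\prod_{r\in I}(i\alpha_r),$$
and let $\nu_I$ be the mixed derivative of $\mu-1$ along the $\alpha_r$ with $r\in I$. The functions $\sigma_I$ and $\sigma_I/k$ are bounded in $C^2$. Differentiating (3.2) gives
$$\nu_I=\mathcal C\Big(\sigma_Ie_S+\sum_{I'\subseteq I}\sigma_{I\setminus I'}\,e_S\,\overline{\nu_{I'}}\Big). \tag{5.7}$$

We claim that
$$\|\nu_I\|_{L^4(K)}\le C\rho^{3/2},\qquad \|\bar\partial\nu_I-\sigma_Ie_S\|_{L^4(K)}\le C\rho^{3/2}. \tag{5.8}$$
Write (5.7) as $\nu_I=f+\mathcal C(Fe_S\overline{\nu_I})$. By (5.4), (2.2) and induction on $|I|$, we have $\|f\|_{L^4(K)}\le C\rho^{3/2}$. By (3.1) and (2.2), $\sup|\nu_I-f|\le C\|f\|_{L^4(K)}$. This proves the first bound, and the second follows from (5.7).

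Now evaluate (5.7) at $k=0$:
$$\nu_J(0)=-\frac1\pi\int\frac{\sigma_J}{k}e_S-\frac1\pi\sum_{I\subseteq J}\int\frac{\sigma_{J\setminus I}}{k}e_S\,\overline{\nu_I}.$$
By (5.5), (5.8) and $|e_S|=1$, the last sum equals
$$\int\frac{\Xi}{k}\sum_{I\subseteq J}\sigma_{J\setminus I}\,\overline{\sigma_I}+O(\rho^3).$$
The integrand vanishes, because the $\alpha_r$ are real and $J$ is not empty:
$$\sum_{I\subseteq J}\sigma_{J\setminus I}\,\overline{\sigma_I}=|F|^2\prod_{r\in J}(i\alpha_r-i\alpha_r)=0 .$$
So $\nu_J(0)$ equals the right side of (5.6), and it is $O(\rho^2)$ by (5.4). The same argument applies to every nonempty subset of $J$.

For the empty set, (5.4), (5.7) and (5.8) give $g=1+O(\rho^{3/2})$. The result now follows from
$$DG=\frac{\nu_{\{1\}}(0)}{g},\qquad D^2G=\frac{\nu_{\{1,2\}}(0)}{g}-\frac{\nu_{\{1\}}(0)\,\nu_{\{2\}}(0)}{g^2}. \qquad ∎$$

### 5.3 The sharp global rate

Define the global error
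$$\mathcal E_M(h)=\sup\big\{|v^h-v|:\ n\in\mathbb Z,\ \xi,t_3,\dots,t_M\in\mathbb R\big\}.$$

**Theorem 5.2.** *Let $M\ge3$ and $\ell=\lceil M/2\rceil$.*

*(i) If $F\in\mathcal F_0$ and $h$ is small, then at every point*
$$|v^h-v|\le C\min\{1,h(1+|y|)\}\,\Lambda^{-2/\ell}. \tag{5.9}$$

*(ii) If $F\in\mathcal F_0$ and $F\ne0$, then for all small $h$,*
$$C^{-1}h^{2/\ell}\le\mathcal E_M(h)\le Ch^{2/\ell}.$$

*(iii) For every $F\in\mathcal F$, $\mathcal E_M(h)\to0$ as $h\to0$.*

*Proof.* (i) Let $4hR\le1$. Every phase at which $G$ is differentiated in (5.2) and (5.3) equals $-2\,\mathrm{Im}\,S$ with
$$S=P+r\big(P_h-P+s\log(1+hk)\big),\qquad r,s\in[0,1].$$
By Taylor's formula, $\|S-P\|\le Ch(1+|y|)\le Ch\Lambda$. Hence Proposition 5.1 applies at all points once $Ch\le\varepsilon$.

The directions $\alpha_h$, $\alpha_h-\alpha$ and $\beta_h+sh\alpha_h$ come from elements of $\mathcal H$ of norm $O(1)$, $O(h)$ and $O(h(1+|y|))$, respectively. Therefore (5.2) and (5.3) give
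$$|v|+|w^h|\le C\rho^2,\qquad |w^h-v|\le Ch(1+|y|)\rho^2 .$$
Together with $|v^h-w^h|\le Ch|w^h|^2$, this proves (5.9).

(ii) Since $\ell\ge2$, we have $\min\{1,h\Lambda\}\le(h\Lambda)^{2/\ell}$. So the upper bound follows from (5.9).

For the lower bound we place a stationary point of maximal order in the support of $F$. Choose $k_0$ with
$$\mathrm{Im}\,k_0>0,\qquad F(k_0)\ne0,\qquad \mathrm{Re}\,k_0\ne0,\qquad \mathrm{Im}\,k_0^3\ne0 .$$
This is possible because $\{F\ne0\}$ is open and symmetric. Let
$$P_0(k)=\int_0^k\big((\zeta-k_0)(\zeta-\bar k_0)\big)^{\ell-1}d\zeta .$$
This is a real polynomial of degree $2\ell-1\le M$. Its coefficient of $k^2$ is
$$y_0=-(\ell-1)|k_0|^{2\ell-4}\,\mathrm{Re}\,k_0\ne0 .$$
Moreover $\mathrm{Im}\,P_0(k_0)>0$, because $P_0'>0$ on the open segment from $\bar k_0$ to $k_0$.

Fix $\kappa>0$ such that the phase $\beta=\frac43\kappa y_0\,\mathrm{Im}\,k^3$ satisfies $e^{i\beta(k_0)}\ne1$. Consider the points at which
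$$P=\lambda P_0,\qquad \frac\kappa h\le\lambda\le\frac\kappa h+\frac{\pi}{\mathrm{Im}\,P_0(k_0)} . \tag{5.10}$$
Such a point comes from the lattice exactly when $n=-2\lambda y_0/h^2$ is an integer. The allowed values of $\lambda$ thus form a grid of spacing $h^2/(2|y_0|)$.

At these points $\Lambda$ and $\lambda$ are comparable to $1/h$, and
$$P_h-P=-\tfrac23\kappa y_0k^3+O(h)\quad\text{in }\mathcal H .$$
Hence $\beta_h=\beta+O(h)$ and $\alpha_h=\alpha+O(h)$ in $C^2$ near $K$. Insert (5.6) into (5.2), and use (5.4) for the $O(h)$ parts of the amplitudes. This yields
$$v^h-v=\int\sigma\,e_{\lambda P_0}+O(\rho^3+h\rho^2),\qquad \sigma=-\frac{i\alpha F}{\pi k}\big(e^{i\beta}-1\big).$$
The amplitude $\sigma$ does not depend on $h$. It satisfies $\sigma(\bar k)=\overline{\sigma(k)}$ and $\sigma(k_0)\ne0$.

The only critical points of $P_0$ are $k_0$ and $\bar k_0$. Their contributions to the integral are complex conjugate, and the rest decays faster than any power of $\lambda$. Near $k_0$ choose a holomorphic coordinate $z$ with $P_0=P_0(k_0)+z^\ell$. Formula (B.1) of Appendix B then gives
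$$v^h-v=\lambda^{-2/\ell}\Big(\mathrm{Re}\big(Be^{-2i\lambda\,\mathrm{Im}P_0(k_0)}\big)+o(1)\Big),\qquad B=2\gamma_\ell\,\sigma(k_0)\Big|\frac{dk}{dz}(0)\Big|^2\ne0 .$$
As $\lambda$ runs through (5.10), the exponential makes a full turn. For small $h$ the real part is therefore at least $|B|/2$ at some grid point. This proves the lower bound.

(iii) By (2.2), $\mathcal F_0$ is dense in $\mathcal F$ for the norm $\|(1+|k|)\,\cdot\,\|_*$. Replace $F$ by an element of $\mathcal F_0$ at distance $d\le1$ from it. By (3.4), (5.1) and (5.2), both $v$ and $w^h$ change by at most $Cd$, uniformly in $h$ and in all variables. Since $v^h-w^h=O(h)$, part (i) gives $\limsup_{h\to0}\mathcal E_M(h)\le Cd$. Now let $d\to0$. ∎

**Remark 5.1.** Uniform convergence fails if $t_2$ is unrestricted, so the factor $1+|y|$ cannot be dropped from Theorem 5.1. Take $0\ne F\in\mathcal F_0$. Keep $x$, $y+t_2$ and $t_3$ fixed, and let $hy\to\kappa$ as $h\to0$. By (5.2), $v^h$ tends to $v$ with $t_3$ replaced by $t_3-\frac23\kappa$. The stationary phase calculation above shows that $v\not\equiv0$, while $v\to0$ as $|t_3|\to\infty$ by Proposition 5.1. Hence this limit differs from $v$ at some point when $\kappa\neq0$.

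## 6 Conclusions

We have determined all on-site eigenfunction constraints that reduce the DΔmKP hierarchy to a local lattice hierarchy. The reductions of [1] and [2] are two members of one family, and (4.9) links them for all flows. We have also proved that the scheme (1.3) approximates large solutions uniformly in space and time. For nonzero data in $\mathcal F_0$ the global error has the exact order $h^{2/\lceil M/2\rceil}$. The loss for $M\ge5$ is caused by degenerate stationary points of the phase.

The convergence theorems compare solutions with the same spectral datum. They do not cover lattice initial values obtained by sampling, which would require a direct scattering theory uniform in $h$. They also concern only the decaying (2+1)-dimensional solutions constructed here. For the constrained systems, the continuum limit in Section 4.2 remains formal.

## Appendix A. Proof of Lemma 5.1

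*Zeros of $S'$.* The polynomial $P'/(\Lambda-1)$ belongs to a compact set of nonzero polynomials of degree at most $M-1$. For $\Lambda\ge2$, Cauchy's estimate shows that $S'/(\Lambda-1)$ differs from it by at most $C\varepsilon$ on $|k|\le3R/2$.

For each polynomial in this compact set, choose a circle about the origin, of radius between $R$ and $3R/2$, on which it does not vanish. By Rouché's theorem, every holomorphic function close enough to that polynomial has at most $M-1$ zeros inside the circle. These zeros stay away from the circle. Divide them out, and apply the maximum principle to the quotient and to its reciprocal. A finite covering argument then gives an $\varepsilon>0$ for which
$$S'(k)=\Lambda\,u(k)\prod_{j=1}^{N}(k-z_j),\qquad N\le M-1,\qquad C^{-1}\le|u|\le C\ \text{ on }|k|\le R .$$

The $z_j$ are symmetric about the real axis. So each open half-plane contains at most $\lfloor(M-1)/2\rfloor=\ell-1$ of them, counted with multiplicity. A point of $K$ is at distance at least $\mathrm{dist}(K,\mathbb R)>0$ from all zeros outside its own open half-plane. With
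$$\delta(k)=\min\{1,|k-z_1|,\dots,|k-z_N|\},$$
we obtain $|S'|\ge C^{-1}\Lambda\delta^{\ell-1}$ on $K$. Logarithmic differentiation of the product now gives
$$|\partial^j(1/S')|\le C\delta^{1-j}(\rho/\delta)^\ell\quad\text{on }K,\qquad j=0,1,2. \tag{A.1}$$

*Cutoff.* Choose $\Lambda_0$ so large that $2\rho<1$. Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Put
$$\chi=\prod_j\chi_0(|k-z_j|/\rho),\qquad \Xi=\chi/S',\qquad \omega=\min\{1,(\rho/\delta)^\ell\}.$$
Then $1-\chi\le C\omega^2$. By (A.1), the derivatives of order $j\le2$ of $\Xi\sigma$ and $\bar\Xi\sigma$ are bounded by $C\delta^{1-j}\omega$. They vanish where $\delta<\rho$.

The set $\{\delta\le s\}\cap K$ has area at most $Cs^2$. Since $\ell\ge2$, it follows that
$$\int_K\omega^p\le C_p\,\rho^2\quad(p>1),\qquad \int_K|\Xi|^4\le C\rho^4\int_{K\cap\{\delta\ge\rho\}}(\rho/\delta)^{4\ell-4}\le C\rho^6 . \tag{A.2}$$

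*Integration by parts.* We have $\partial e_S=-S'e_S$ and $\bar\partial e_S=\overline{S'}e_S$. Integrating by parts twice gives
$$\int\sigma e_S=\int\Big[(1-\chi)\sigma+\partial\Big(\frac{\partial(\Xi\sigma)}{S'}\Big)\Big]e_S .$$
The bracket is bounded by $C\omega^2$, so (A.2) gives the first bound in (5.4).

Next,
$$\mathcal C(\sigma e_S)=\bar\Xi\sigma e_S+\mathcal C\Big(\big[(1-\chi)\sigma-\bar\partial(\bar\Xi\sigma)\big]e_S\Big).$$
This bracket is bounded by $C\omega$, so its $L^{4/3}$ norm is $O(\rho^{3/2})$. The second bound in (5.4) follows from (2.2) and (A.2).

Finally,
$$\int\sigma e_S\bar\nu=\int\Xi\sigma e_S\,\overline{\bar\partial\nu}+\int\big[(1-\chi)\sigma+\partial(\Xi\sigma)\big]e_S\bar\nu .$$
The bracket is again bounded by $C\omega$, and Hölder's inequality gives (5.5). ∎

## Appendix B. A degenerate stationary point

For $\sigma\in C_c^\infty(\mathbb C)$ and an integer $\ell\ge2$, we show that
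$$\lim_{\lambda\to+\infty}\lambda^{2/\ell}\int\sigma(z)e^{-2i\lambda\,\mathrm{Im}\,z^\ell}=\gamma_\ell\,\sigma(0),\qquad \gamma_\ell=\frac{\pi\,\Gamma(1+1/\ell)}{\Gamma(1-1/\ell)}>0, \tag{B.1}$$
where $\Gamma$ denotes the gamma function.

Substitute $z=\lambda^{-1/\ell}u$, and split the integral with the cutoff $\chi_0(|u|/T)$. In the outer part, the derivatives of order $j$ of the amplitude are $O(|u|^{-j})$, uniformly in $\lambda$ and $T$. Two integrations by parts, as in Appendix A, bound this part by
$$C\int_{|u|\ge T}|u|^{-2\ell}=O(T^{2-2\ell}).$$
As $\lambda\to\infty$, the inner part tends to
$$2\pi\sigma(0)\int_0^\infty\big(1-\chi_0(r/T)\big)J_0(2r^\ell)\,r\,dr,$$
where $J_0$ is the Bessel function. Now let $T\to\infty$, and apply the classical formula
$$\int_0^\infty J_0(2s)s^{q-1}ds=\frac{\Gamma(q/2)}{2\,\Gamma(1-q/2)},\qquad 0<q<\tfrac32,$$
with $s=r^\ell$ and $q=2/\ell$. This gives (B.1).
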